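\documentclass[12pt,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{{\rm e}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{\Large Nonthermal late-time states of Unruh detectors in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a freely falling finite-level Unruh detector coupled to a massless
minimally coupled scalar in de Sitter space of any dimension. Its response
function obeys detailed balance, yet we prove that at every nonzero coupling
its density matrix comes to commute with the monopole operator. In particular,
the levels of the standard two-level detector become equally populated. For
massless and very light fields we also derive, with an error bound, the kinetic
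equation valid at weak coupling, and from it the crossover to thermal
populations.
\end{abstract}

\pacs{98.80.Cq, 04.62.+v, 03.65.Yz}

\maketitle

\section{Introduction}

A freely falling Unruh detector~\cite{Unruh} in de Sitter space is commonly
regarded as a thermometer which settles at the temperature
$T_H=H/(2\pi)$~\cite{GH}. Garbrecht and Prokopec~\cite{GP}, extending work of
Higuchi~\cite{Higuchi}, computed its first order response for scalars of
different masses and curvature couplings. From the detailed balance of these
rates they inferred thermal populations in all cases, including that of the
massless minimally coupled field. In this article we determine from the full
dynamics what happens for that field and for very light ones.

The step from rates to populations requires a master equation. For a stationary
bath with integrable correlations, such an equation holds at weak
coupling~\cite{Davies}, and return to equilibrium can be
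proved~\cite{JP,DRK}. In de Sitter space, master equations leading to the Gibbs
state were obtained in Refs.~\cite{FSS,KB}. The work closest to ours is that of
Kaplanek and Burgess~\cite{KB}, who include the long memory of a light field
through a kernel of second order in the coupling $\lambda$, and again find a
thermal final state. The massless field has no invariant Fock
vacuum~\cite{Allen}. A recent second order study of this case~\cite{KK} notes
that the usual Markov approximation is then not justified, and leaves the full
evolution open.

The difficulty is that the variance of the massless field grows linearly in
time. At the expected relaxation time $t\sim\lambda^{-2}$, the interaction is
therefore as large as the level spacing, however small $\lambda$ is. The
detector also acts as a source. A classical scalar charge in de Sitter space
makes the field at its position grow linearly and loses energy at a constant
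rate~\cite{BHP,ARS}. The charge of a detector is its monopole operator, which
is not conserved and usually has zero mean in every energy level.

We show that the detector nevertheless acquires a permanent charge. Our main
result, Eqs.~(\ref{B1})--(\ref{B3}), holds for every finite-level detector,
every nonzero coupling and every initial state in Fock space. It excludes the
Gibbs state as a limit whenever the monopole operator induces transitions.
Before that, we derive the weak coupling limit, Eqs.~(\ref{gen})
and~(\ref{A}), in which the response function of Ref.~\cite{GP} gives the jump
rates between levels that themselves diffuse. Both results follow from one
exact identity, with which we begin.

\section{Unruh's detector to all orders}

We set $H=1$, so that $\beta=1/T_H=2\pi$, and work in $d\geq2$ space-time
dimensions. The effective mass of the scalar $\phi$ is written as
\be
 M^2=m_\phi^2+\xi{\cal R}=s(d-1-s)\,,\qquad 0\leq s\leq 1/2\,.
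\ee
The detector has a finite-dimensional Hilbert space, a Hamiltonian $H_D$ and a
hermitian monopole operator $m$. It follows a geodesic $x(t)$ with proper time
$t$ and is coupled from $t=0$ on. To regulate the ultraviolet, we couple it to
\be
 \Phi(t)=\int dt'\,p(t-t')\,\phi\big(x(t')\big)=a(f_t)+a^\dagger(f_t)\,.
\ee
Here $p$ is a real even Schwartz function whose Fourier transform has no real
zeros and satisfies $\hat p(0)=1$, for example a Gaussian of any width. The
$f_t$ are one-particle vectors, and $[a(k),a^\dagger(k')]=(k,k')$. The Wightman
function is $W(t,r)=(f_t,f_r)$.

It will be useful to allow for a real classical mean field $g(t)$. In the
interaction picture of the field, the evolution operator obeys
\be
 i\partial_tU(t)=h(X_t)U(t)\,,\qquad h(x)=H_D+xm\,,\qquad
 X_t=\lambda\Phi(t)+g(t)\,,
\ee
with $U(0)=1$ and, without loss of generality, $\lambda>0$. For $H_D=0$ the
solution is a Weyl operator times a phase on each eigenspace of $m$. The
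general solution is the norm convergent Dyson series in $H_D$ around it. Each
term displaces the field by a vector of norm at most
$\lambda\|m\|\int_0^t\|f_r\|dr$. Hence $U(t)$ preserves the domains of all
powers of the number operator, and on these the manipulations below are valid.

For a matrix function $F(x)$ we define
\be
 F[t]=U^\dagger(t)F(X_t)U(t)\,,\qquad
 \av{F}_t=\av{\Omega|F[t]|\Omega}\,,\qquad \Omega=\psi\otimes|0\rangle\,,
\ee
where $\psi$ is a unit vector of the detector. We write $F\in C_b^\infty$ if
$F$ and all its derivatives are bounded, and $\|F\|$ for the supremum norm. The
canonical commutation relations give
\be
 [a(k),F(X_t)]=\lambda(k,f_t)F'(X_t)\,,\qquad
 [a(k),U(t)]=-i\lambda U(t)\int_0^t dr\,(k,f_r)\,m[r]\,.
\label{pull}
\ee
Since $[X_t,\dot X_t]$ is a number, we have
$\partial_tF(X_t)=\frac12\{\dot X_t,F'(X_t)\}$. We insert
$\dot\Phi=(\dot\Phi+s\Phi)-s\Phi$ and use~(\ref{pull}) to move the annihilation
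and creation parts of $\dot\Phi+s\Phi$ onto the vacuum. This is the operator
form of Gaussian integration by parts~\cite{Novikov}. Taking $g=0$ whenever
$s>0$, we obtain for hermitian $F\in C_b^\infty$ the exact identity
\begin{eqnarray}
 \frac{d}{dt}\av F_t&=&\big\langle i[h,F]+(\dot g-sx)F'
     +\lambda^2\re c(t,t)\,F''\big\rangle_t
\nonumber\\
 &&+\,2\lambda^2\im\int_0^t dr\,c(t,r)\,\av{\Omega|F'[t]\,m[r]|\Omega}\,,
\label{exact}
\end{eqnarray}
where
\be
 c(t,r)=(\partial_t+s)W(t,r)\,.
\ee

The advantage of~(\ref{exact}) is that $c$ has a short memory even when $W$
does not. In the next section we show, uniformly in $s$ and for
$0\leq r\leq t$, that
\be
 |c(t,r)|\leq \frac{C_n}{(1+t-r)^{n}}\quad(\forall n)\,,\qquad
 \|\dot f_t\|\leq C\,,\qquad
 \int_0^t dr\,|\im\partial_tW(t,r)|\leq C\,.
\label{bounds}
\ee
Constants $C$ may depend on $d$, $p$, the detector, the choice of vacuum and an
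upper bound for $\lambda$. They do not depend on time, nor on $g$ unless this
is stated.

These bounds imply that $X_t$ varies slowly, in the following sense. For
$\Psi=\Omega$, and for $\Psi=m[r]\Omega$ with $r\leq t$,
\be
 \Big\|\Big(\frac{d}{dt}F[t]-\big(i[h,F]\big)[t]\Big)\Psi\Big\|
 \leq C\big(\lambda+|\dot g(t)|\big)\big(\|F'\|+\|F''\|\big)\,.
\label{slow}
\ee
Indeed, $\frac12\{\dot\Phi,F'\}=F'\dot\Phi+i\lambda\im c(t,t)F''$, so it
suffices to bound $\dot\Phi(t)U(t)\Psi$. By~(\ref{pull}) and the last bound
in~(\ref{bounds}), the commutators of $\dot\Phi(t)$ with $U(t)$, $U(r)$ and
$U^\dagger(r)$ have norm at most $C\lambda$. Moving $\dot\Phi(t)$ to the right
leaves $\|\dot\Phi(t)\Omega\|=\|\dot f_t\|\leq C$.

\section{Scalar correlators along the geodesic}

\subsection{Light scalar}

For $s>0$ we take the Bunch-Davies vacuum. The response function
$\int du\,\e^{-i\omega u}W(u,0)$ is known~\cite{Higuchi,GP} to equal
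$S_s(\omega)/(s^2+\omega^2)$, where
\be
 S_s(\omega)=\frac{\hat p(\omega)^2\,\e^{-\pi\omega}}
                  {2\pi^{(d+1)/2}\,\Gamma(\frac{d-1}2)}
 \left|\Gamma\Big(\frac{d-1-s+i\omega}2\Big)
       \Gamma\Big(1+\frac{s+i\omega}2\Big)\right|^2 .
\label{S}
\ee
(The sign of the exponent is that of the four-dimensional formula in
Ref.~\cite{GP}, as detailed balance requires.) The function $S_s$ is strictly
positive and satisfies $S_s(-\omega)=\e^{\beta\omega}S_s(\omega)$. By
Stirling's formula it is a Schwartz function which depends smoothly on
$s\in[0,1/2]$. The same is then true of
$K_s(u)=\int\frac{d\omega}{2\pi}\e^{i\omega u}S_s(\omega)$. Because
$(s+i\omega)/(s^2+\omega^2)=\int_0^\infty du'\,\e^{-(s-i\omega)u'}$, we find
$c(t,r)=c_s(t-r)$ with
\be
 c_s(u)=\int_0^\infty du'\,\e^{-su'}K_s(u+u')\,.
\label{cs}
\ee
For $u\geq0$, both $c_s(u)$ and $(c_s(u)-c_0(u))/s$ decay faster than any
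power, uniformly in $s$.

At $s=0$ we define
\be
 R(\omega)=\frac{S_0(\omega)}{\omega^2}\,,\qquad
 D=\frac{S_0(0)}2=\frac{\Gamma(\frac{d-1}2)}{4\pi^{(d+1)/2}}\,,\qquad
 \gamma=-S_0'(0)=\beta D\,.
\ee
In four dimensions $D=1/(8\pi^2)$ and $\gamma=1/(4\pi)$, and
\be
 R(\omega)=\hat p(\omega)^2\,\frac{\omega}{2\pi}
 \Big(1+\frac1{\omega^2}\Big)\frac1{\e^{2\pi\omega}-1}
\ee
is the regulated massless response of Ref.~\cite{GP} at $\omega\neq0$. Let
$\hat c(\omega)=\int_0^\infty du\,\e^{-i\omega u}c_0(u)$. From $c_0'=-K_0$,
$K_0(-u)=K_0(u)^*$ and a partial integration, we get
\be
 \re c_0(0)=D\,,\quad c_0(-\infty)=2D\,,\quad
 2\im\hat c(\omega)=\frac{S_0(\omega)-2D}{\omega}\,,\quad
 2\im\hat c(0)=-\gamma\,.
\label{moments}
\ee

\subsection{Massless scalar}

For $s=0$ we use global coordinates, $ds^2=-dt^2+\cosh^2\!t\,d\Omega_{d-1}^2$,
with the detector at the north pole. We choose an Allen-Folacci
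vacuum~\cite{AF,KG}. In it, the inhomogeneous modes are the limits of the
Bunch-Davies modes, and the homogeneous mode is in a centered pure Gaussian
state.

Let ${\cal V}=1/[(d-1)D]$ be the volume of the unit $d$-sphere. Subtracting the
contribution $1/(M^2{\cal V})$ of the constant Euclidean mode from the
Bunch-Davies function and letting $s\to0$ gives a de Sitter invariant function
$w$. It has the canonical commutator and obeys $\Box w=1/{\cal V}$. The
difference between the Allen-Folacci function and $w$ is therefore real,
depends only on the two times, and is mapped to $-1/{\cal V}$ by $\Box$ in
either argument. Before smearing with $p$, we thus have
\be
 W(t,r)=w(t-r)+b(t)+b(r)+q(t,r)\,,
\label{WAF}
\ee
where, for $u\neq0$ and with $b$ even,
\be
 w''+(d-1)\coth(u)\,w'=-1/{\cal V}\,,\qquad
 \ddot b+(d-1)\tanh(t)\,\dot b=1/{\cal V}\,.
\label{odes}
\ee
The term $q$ is a real bilinear form in $(1,\zeta(t))$ and $(1,\zeta(r))$,
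where $\zeta$ is the bounded function with $\dot\zeta=\cosh^{1-d}t$. For $d=4$
the explicit expressions are Eqs.~(22)--(24) of Ref.~\cite{KG}.

By~(\ref{odes}), $w'(u)\to-D$ and $\dot b(t)\to D$ exponentially fast for large
positive arguments. These two constants cancel in $\partial_tW$. After
smearing we have $-w''=K_0$, and hence
\be
 c(t,r)=c_0(t-r)+\varepsilon(t,r)\,,\qquad
 \sup_r|\varepsilon(t,r)|\leq C_n(1+t)^{-n}\quad(t\geq0)\,.
\label{c0}
\ee

We can now verify~(\ref{bounds}) for all $s$. The first bound follows
from~(\ref{cs}) and~(\ref{c0}), and the second from
$\|\dot f_t\|^2\leq K_s(0)+C$. Finally, $\im W$ depends only on $u=t-r$,
vanishes at $u=0$ and obeys $(\partial_u+s)\im W=\im c_s$. Solving this
equation gives $\int_0^\infty|\partial_u\im W|\leq2\int_0^\infty|c_s|$, which
is the third bound.

\subsection{Shifting the massless field from the antipode}

We shall need one more property of the massless vacuum. It is a quantitative
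form of the Reeh-Schlieder property~\cite{RS}, stating that an operation at the
antipode can produce an almost sudden step in the mean field at the detector.

{\it For every real $J$ and every $\delta>0$ there is a bounded family of
one-particle vectors $k_T$, $T\geq0$, such that $g_T(t)=\lambda(f_t,k_T)$ is
real, tends to zero as $T\to\infty$ at fixed $t$, and satisfies}
\be
\begin{split}
 &\limsup_{T\to\infty}\Big[\int_0^T|g_T|\,dt+|g_T(T)-J|
       +\int_T^\infty|\dot g_T|\,dt\Big]\leq\delta\,,\\
 &\limsup_{T\to\infty}\int_0^\infty|\dot g_T|\,dt\leq C|J|\,,
\end{split}
\label{step}
\ee
{\it with $C$ independent of $J$ and $\delta$.}

To see this, let $\tilde f_r$ be the vector of the smeared field at the south
pole at time $-r$. The two poles are spacelike separated at all times, so
$(f_t,\tilde f_r)$ is real. It is given by~(\ref{WAF}), with $w(t-r)$ replaced
by $w(t-r-i\pi)$ and $q(t,r)$ by $q(t,-r)$. The function $w(u-i\pi)$ also
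solves~(\ref{odes}), so its derivative tends to $D$ as $u\to-\infty$. It
follows that
\be
 (f_t,\partial_r\tilde f_r)=\int_{-\infty}^{t-r}du\,\tilde K(u)
      +\tilde\varepsilon(t,r)\,,\qquad
 \tilde K(u)=\int\frac{d\omega}{2\pi}\,\e^{i\omega u}\e^{\pi\omega}S_0(\omega)\,.
\ee
Here $\sup_t|\tilde\varepsilon|+\int dt\,|\partial_t\tilde\varepsilon|$ is
bounded in $r$ and decays faster than any power as $r\to+\infty$.

Fix a real Schwartz function $\vartheta$ with unit integral and compactly
supported Fourier transform, and put
$G(u)=J\int_{-\infty}^{n+u/\alpha}\vartheta$. Its total variation is
$|J|\int|\vartheta|$. Choosing first $n$ large and then $\alpha>0$ small, we
achieve
\[
 |G(0)-J|+\int_0^\infty|G'|+\int_{-\infty}^0|G|\leq\delta\,.
\]
Since $\e^{\pi\omega}S_0(\omega)$ is smooth, even and strictly positive, there
is a real Schwartz function $\nu$ with $\tilde K*\nu=G'$. We set
$k_T=\lambda^{-1}\int dr\,\nu(r-T)\,\partial_r\tilde f_r$, which is bounded in
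$T$ because $\|\partial_r\tilde f_r\|$ is bounded. The difference
$g_T(t)-G(t-T)$ then has supremum and total variation that decay faster than
any power of $T$. This proves the statement.

\section{Evolution of the detector in de Sitter space}

\subsection{Massless and very light scalars at weak coupling}
\label{weak}

Let $g=0$ and $s=\kappa\lambda^2$, with $\kappa\geq0$ fixed. In this subsection
we make the generic assumption that $m$, and $h(x)$ for every real $x$, have
simple spectrum. We denote the eigenvalues and eigenprojectors of $h(x)$ by
$E_j(x)$ and $P_j(x)$, and put $\omega_{kj}=E_k-E_j$. Matrix elements such as
$m_{jk}(x)$ refer to this eigenbasis. Perturbation theory in $1/x$ shows that
$P_j$ and $E_j'=m_{jj}$ belong to $C_b^\infty$, and that
$|\omega_{kj}|\geq(1+|x|)/C$ for $k\neq j$.

On diagonal functions $F=\sum_jF_j(x)P_j(x)$ we define
\be
 ({\cal L}F)_j=DF_j''-\big(\gamma E_j'+\kappa x\big)F_j'
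   +\sum_{k\neq j}|m_{jk}|^2R(\omega_{kj})\,(F_k-F_j)\,.
\label{gen}
\ee
This operator generates a Markov process $(x,j)$, in which $x$ diffuses on the
energy surface $E_j$ and $j$ jumps at the rate given by the response function.
We shall prove the following.

{\it For every diagonal $F\in C_b^\infty$ and every $\tau_{\max}<\infty$ there
is a constant $C$, depending also on $F$, $\kappa$ and $\tau_{\max}$, such that
for all small $\lambda$}
\be
 \big|\av F_{\tau/\lambda^2}-\av{\e^{\tau{\cal L}}F}_0\big|\leq C\lambda\,,
 \qquad 0\leq\tau\leq\tau_{\max}\,.
\label{A}
\ee

We first remove the memory from~(\ref{exact}). Let
$m_u(x)=\e^{-iuh(x)}m\,\e^{iuh(x)}$, whose $n$th derivative in $x$ is bounded
by $C_nu^n$. Since $\partial_um_u+i[h,m_u]=0$, we may apply~(\ref{slow}) to
$m_{t-r}[t]$ and integrate in $t$, which gives
\be
 \big\|\big(m[r]-m_{t-r}[t]\big)\Omega\big\|\leq C\lambda(1+t-r)^3\,.
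\ee
We insert this into~(\ref{exact}), replace $c(t,r)$ by $c_0(t-r)$, and extend
the integral over $t-r$ to infinity. By~(\ref{bounds}), (\ref{cs})
and~(\ref{c0}), every hermitian $F\in C_b^\infty$ then obeys
\be
 \frac d{dt}\av F_t=\av{i[h,F]+\lambda^2{\cal G}F}_t
  +O\Big(\lambda^3+\frac{\lambda^2}{(1+t)^2}\Big)\big(\|F'\|+\|F''\|\big)\,,
\label{local}
\ee
where
\be
 {\cal G}F=DF''-\kappa xF'-i\big(F'\Lambda-\Lambda^\dagger F'\big)\,,\qquad
 \Lambda=\int_0^\infty du\,c_0(u)\,m_u\in C_b^\infty\,.
\ee
Note that $\Lambda_{kj}=m_{kj}\hat c(\omega_{kj})$.

Next let $F$ be diagonal. Second order perturbation theory for the eigenvectors
gives $(F')_{jj}=F_j'$ and
\be
 (F')_{jk}=m_{jk}\frac{F_k-F_j}{\omega_{kj}}\quad(k\neq j)\,,\qquad
 (F'')_{jj}=F_j''+2\sum_{k\neq j}|m_{jk}|^2\frac{F_k-F_j}{\omega_{kj}^2}\,.
\label{pert}
\ee
By~(\ref{moments}), the coefficient of $E_j'F_j'$ in $({\cal G}F)_{jj}$ is
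$-\gamma$. The coefficient of $|m_{jk}|^2(F_k-F_j)$ is, with
$\omega=\omega_{kj}$,
\be
 \frac{2D}{\omega^2}+\frac{2\im\hat c(\omega)}{\omega}=R(\omega)\,.
\ee
Hence the diagonal part of ${\cal G}F$ is exactly ${\cal L}F$.

It remains to show that the off-diagonal part averages out. Put
$F^{(t)}=\e^{(\tau-\lambda^2t){\cal L}}F$. Its $x$-derivatives are bounded
uniformly for $0\leq\lambda^2t\leq\tau\leq\tau_{\max}$. Indeed, the noise
in~(\ref{gen}) is additive and the drift has bounded derivatives, so the
stochastic flow has bounded derivatives, while the jump term is a bounded
perturbation in every $C_b^n$ norm. By~(\ref{pert}), the off-diagonal function
$Y=({\cal G}-{\cal L})F^{(t)}$ is likewise bounded in $C_b^\infty$, the factor
$x$ being compensated by $1/\omega_{kj}$. We write $Y=i[h,B]$, where
\be
 B=\sum_{j\neq k}\frac{P_jYP_k}{i\omega_{jk}}\,.
\ee
Both $B$ and its $x$-derivatives are $O(1/(1+|x|))$, so ${\cal G}B$ is bounded.
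Moreover $\partial_tB=O(\lambda^2)$, since ${\cal L}F^{(t)}$ and its
derivatives grow at most linearly in $x$. Applied to $B$, Eq.~(\ref{local})
therefore gives
\be
 \av Y_t=\frac d{dt}\av B_t+O(\lambda^2)\,.
\label{off}
\ee
Applied to $F^{(t)}$, it then shows that the time derivative of
$\av{F^{(t)}-\lambda^2B}_t$ is $O(\lambda^3+\lambda^2(1+t)^{-2})$. Integration
up to $t=\tau/\lambda^2$ proves~(\ref{A}).

In the initial distribution, $x$ is a centered Gaussian variable of variance
$\lambda^2W(0,0)$, and $j$ has the conditional probability
$\av{\psi|P_j(x)|\psi}$. As $\lambda\to0$, this variance tends to $D/\kappa$
for $\kappa>0$, and to zero in the Allen-Folacci vacuum. Equation~(\ref{off})
also applies to the off-diagonal part of any constant matrix. Consequently, the
density matrix of the detector, averaged over a time $1/\lambda$ following
$t=\tau/\lambda^2$, converges to the mean of $P_j(x)$ in the Markov process at
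time $\tau$.

The process resembles the Smoluchowski description of electron transfer in a
slow solvent~\cite{Zusman,GOA}. For $E_j'=0$, its diffusive part is that of
stochastic inflation~\cite{SY}.

\subsection{Massless scalar at arbitrary coupling}
\label{strong}

We now set $s=0$ and drop all assumptions on $\lambda>0$, $H_D$ and $m$. Let
$Q_\mu$ be the projector onto the eigenspace of $m$ with eigenvalue $\mu$, and
let $\rho(t)$ be the reduced density matrix of the detector. Our main result is
the following.

{\it For every initial density matrix on the tensor product of the detector
space and the Allen-Folacci Fock space, the limits}
\be
 n_\mu=\lim_{t\to\infty}{\rm tr}\big[\rho(t)Q_\mu\big]
\label{B1}
\ee
{\it exist, and}
\be
 \lim_{t\to\infty}\,[\rho(t),m]=0\,.
\label{B2}
\ee
{\it Moreover, for every $\mu\neq0$ and $\epsilon>0$, a joint measurement of
$m$ and $\Phi(t)$ in the evolved state satisfies}
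\be
 \lim_{t\to\infty}{\rm Prob}\Big(m=\mu\,,\
   \Big|\frac{\Phi(t)}t+\gamma\lambda\mu\Big|>\epsilon\Big)=0\,.
\label{B3}
\ee

We first prove this for the state $\Omega$ and a mean field of finite
variation, $V(0)<\infty$, where $V(t)=\int_t^\infty|\dot g|$. There are three
steps. A large field drifts with a definite velocity, the field does become
large, and the eigenspaces of $m$ then decohere. A fourth step extends the
result to all states.

\subsubsection{Drift of a large field}

Fix $\mu\neq0$ and put $v=\gamma\lambda^2\mu^2$. For large $|x|$, let $Q(x)$ be
the spectral projector of $h(x)/x=m+H_D/x$ for the eigenvalues near $\mu$. It
commutes with $h(x)$, is analytic in $1/x$, and equals $Q_\mu+O(1/x)$. Choose
$0<\eta\leq1$ and a smooth nondecreasing function $\chi$ with $\chi(y)=0$ for
$y\leq1$ and $\chi(y)=1$ for $y\geq1+\eta$. For large $|\ell|$ we define
\be
 A_\ell(x)=\chi(y)\,Q(x)\,,\qquad B_\ell(x)=\chi'(y)\,Q(x)\,,\qquad
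 y=-\mu x/\ell\,.
\ee
These will serve as propagation observables, as in scattering
theory~\cite{DG}. Both are nonnegative and commute with $h$, and $A_\ell$
decreases with $\ell$ for $\ell>0$. From now on constants may depend on
$\lambda$ and $\chi$. Uniformly in $x$,
\be
\begin{split}
 &A_\ell=\chi(y)Q_\mu+O(\ell^{-1})\,,\qquad
 A_\ell'=-\frac\mu\ell B_\ell+O(\ell^{-2})\,,\qquad A_\ell''=O(\ell^{-2})\,,\\
 &B_\ell\,m=\mu B_\ell+O(\ell^{-1})\,,\qquad B_\ell',\,B_\ell''=O(\ell^{-1})\,.
\end{split}
\label{AB}
\ee
Using~(\ref{slow}), we move $B_\ell$ from time $t$ to time $r$, replace
$B_\ell m$ by $\mu B_\ell$ there, and move it back. This gives
\be
 \big|\av{\Omega|B_\ell[t]\,m[r]|\Omega}-\mu\av{B_\ell}_t\big|
 \leq\frac C{|\ell|}\Big(1+t-r+\int_r^t|\dot g|\Big)\,.
\label{Bm}
\ee

Now let $\ell(t)$ have a constant slope $\dot\ell\in[v/2,v]$, with
$|\ell|\geq L$ on $[t_0,t_1]$ for some large $L$. We have
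$\partial_tA_\ell=-(\dot\ell y/\ell)B_\ell$ and, by~(\ref{moments})
and~(\ref{c0}), $2\im\int_0^tc(t,r)\,dr=-\gamma+O((1+t)^{-2})$. Inserting
(\ref{AB}) and~(\ref{Bm}) into~(\ref{exact}) and integrating, we find
\be
 \Big|\av{A_{\ell(t_1)}}_{t_1}-\av{A_{\ell(t_0)}}_{t_0}
   -\int_{t_0}^{t_1}\frac{dt}\ell\,\av{(v-\dot\ell y)B_\ell}_t\Big|
 \leq{\cal E}\equiv C\Big(\frac{1+V(t_0)}L+\frac{V(0)}{L^2}\Big)\,.
\label{drift}
\ee
The term $1/L$ comes from $\int dt\,\ell^{-2}$ and from
$\int dt\,(1+t)^{-2}/L$. The term $V(t_0)/L$ comes from $\dot gA_\ell'$, and
$V(0)/L^2$ from the last term of~(\ref{Bm}) together with the decay of $c$. The
constant does not depend on $g$, $L$, $t_0$ or $t_1$.

On the support of $B_\ell$ we have $1\leq y\leq1+\eta$. There
$v-\dot\ell y$ is nonnegative if $\dot\ell=v'\equiv v/(1+\eta)$, and
nonpositive if $\dot\ell=v$. The three choices $\ell=L+v'(t-t_0)$,
$\ell=-L-v'(t_1-t)$ and $\ell=L+vt$, the last two with $t_0=0$, therefore yield
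\begin{eqnarray}
 \av{A_{L+v'(t_1-t_0)}}_{t_1}&\geq&\av{A_L}_{t_0}-{\cal E}\,,
\label{out}\\
 \av{A_{-L}}_{t_1}&\leq&\av{A_{-L-v't_1}}_0+{\cal E}\,,
\label{in}\\
 \av{A_{L+vt_1}}_{t_1}&\leq&\av{A_L}_0+{\cal E}\,.
\label{max}
\end{eqnarray}
Note that $\av{A_\ell}_0\to0$ as $|\ell|\to\infty$, because $X_0$ has a
Gaussian distribution.

\subsubsection{Escape of the field}

These estimates say nothing about fields of order one, where no expansion is
available. We treat that region by an analogue of the Cameron-Martin argument
for zero-one laws. A step in the mean field at a very late time cannot change
the probability of escape, although it can force the escape. In this step
constants may also depend on $V(0)$ for the given $g$.

We indicate the mean field by a superscript where it differs from $g$. Since
$(f_t,k_T)$ is real, $Z=a(k_T)+a^\dagger(k_T)$ commutes with all $\Phi(t)$ and
hence with every $F[t]$. After normalization, $\e^{Z/2}\Omega$ is the coherent
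state in which $X_t$ is displaced by $g_T(t)$. It follows that
\be
 \av F_t^{g+g_T}
 =\frac{\av{\Omega|\e^{Z/2}F[t]\,\e^{Z/2}|\Omega}}{\av{\Omega|\e^Z|\Omega}}
 =\av{\Omega|F[t]\,\e^{a^\dagger(k_T)}|\Omega}\,.
\label{tilt}
\ee

Fix a large $L'$. We choose times $t_n\to\infty$ along which $\av{A_{L'}}_t$
tends to its lower limit and the bounded vectors $A_{L'}[t_n]\Omega$ converge
weakly, say to $\Psi_\infty$. This vector contains only quanta from the closed
span ${\mathfrak h}_+$ of the $f_t$ with $t\geq0$. The vectors $k_T$ are
bounded and $(f_t,k_T)\to0$, so their projections onto ${\mathfrak h}_+$ tend
weakly to zero. By~(\ref{tilt}),
\be
 \lim_{T\to\infty}\lim_{n\to\infty}\av{A_{L'}}_{t_n}^{g+g_T}
 =\lim_{T\to\infty}\av{\Psi_\infty|\e^{a^\dagger(k_T)}|\Omega}
 =\av{\Psi_\infty|\Omega}=\liminf_{t\to\infty}\av{A_{L'}}_t\,.
\label{tail}
\ee

We now bound the left side from below. For large $L$, we take $J=-4L/\mu$ and
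$\delta=1/L$ in~(\ref{step}). For the mean field $g+g_T$ and $t_0=T$, the error
in~(\ref{drift}) is then at most $C/L$ when $T$ is large. Equation~(\ref{out})
and the monotonicity of $A_\ell$ give
\be
 \lim_{n\to\infty}\av{A_{L'}}_{t_n}^{g+g_T}\geq\av{A_L}_T^{g+g_T}-C/L\,.
\ee
The evolution operators up to time $T$ for $g$ and for $g+g_T$ differ in norm
by at most $\|m\|\int_0^T|g_T|$. Hence, by~(\ref{step}),
\be
 \av{A_L}_T^{g+g_T}\geq\av{A_L(\,\cdot+J)}_T-C/L
\ee
for large $T$. Since $\chi(4-z)+\chi(z)\geq1$ for all $z$, and in particular
for $z=\mu x/L$, we also have
\be
 A_L(x+J)+A_{-L}(x)\geq Q_\mu-C/L\,.
\ee
Finally, $\limsup_T\av{A_{-L}}_T\leq C/L$ by~(\ref{in}). We combine these four
inequalities with~(\ref{tail}) and let $L\to\infty$. The result is
\be
 \liminf_{t\to\infty}\av{A_{L'}}_t\geq\limsup_{t\to\infty}\av{Q_\mu}_t
 \qquad\mbox{for all large }L'\,.
\label{escape}
\ee

As $A_{L'}\leq Q_\mu+C/L'$, Eq.~(\ref{escape}) proves~(\ref{B1}) for
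$\mu\neq0$. If zero is an eigenvalue, its limit exists because
$\sum_\mu Q_\mu=1$. Next we insert~(\ref{escape}) into~(\ref{out}) and take
$t_0$ and $L$ large. This shows that the probability of finding $m=\mu$ and
$-\mu X_t\geq(v'-\epsilon)t$ tends to $n_\mu$. By~(\ref{max}), the probability
of finding $m=\mu$ and $-\mu X_t\geq((1+\eta)v+\epsilon)t$ tends to zero. Since
$\eta$ and $\epsilon$ are arbitrary and $g$ is bounded, Eq.~(\ref{B3}) follows.

\subsubsection{Decoherence}

By~(\ref{AB}) and~(\ref{escape}), for $\mu\neq0$,
\[
 \limsup_{t\to\infty}\big\|(Q_\mu-A_L)[t]\,\Omega\big\|^2
 \leq\limsup_{t\to\infty}\av{Q_\mu-A_L}_t+C/L\leq C/L\,.
\]
By~(\ref{slow}), $\|(A_L[t]-A_L[t-u])\Omega\|\leq C(1+u)/L$. Letting
$L\to\infty$ and using $m=\sum_{\mu\neq0}\mu Q_\mu$, we obtain
\be
 \lim_{t\to\infty}\big\|(m[t]-m[t-u])\,\Omega\big\|=0
 \qquad\mbox{for every }u\geq0\,.
\label{frozen}
\ee

Let $Y$ be any constant matrix, and let $k=\dot f_{t-t_*}$ with $t_*>0$ fixed.
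Equation~(\ref{pull}) gives
\be
 \av{\Omega|a(k)Y[t]|\Omega}
 =i\lambda\int_0^t du\,c(t-t_*,t-u)\,
   \big\langle\Omega\big|\big[m[t-u],Y[t]\big]\big|\Omega\big\rangle\,.
\ee
The left side is bounded by $\|k\|\,\|Y\|\leq C\|Y\|$. On the right we
use~(\ref{c0}), (\ref{frozen}) and dominated convergence, and find
\be
 \lambda\,\Big|\int_{-t_*}^\infty du\,c_0(u)\Big|\;
 \limsup_{t\to\infty}\big|\av{[m,Y]}_t\big|\leq C\|Y\|\,.
\ee
The integral diverges as $t_*\to\infty$, because $c_0(-\infty)=2D$. Hence
$\av{[m,Y]}_t\to0$ for every $Y$, which is~(\ref{B2}).

\subsubsection{Arbitrary initial states}

We return to the model with $g=0$. Let $k$ be a finite complex combination of
vectors $f_r$, $r\geq0$, plus a vector orthogonal to ${\mathfrak h}_+$. Such
$k$ are dense. The coherent state $\psi\otimes\e^{a^\dagger(k)}|0\rangle$ is
equivalent to the vacuum with the mean field $g(t)=2\lambda\re(f_t,k)$, which
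has finite variation by~(\ref{c0}). The result thus holds in these states.

Each of~(\ref{B1})--(\ref{B3}) asserts the convergence of the expectation value
of a uniformly bounded family of operators $O_t$. The matrix element of $O_t$
between the coherent vectors labelled by $k_1+z'^*k_2$ and $k_1+zk_2$ is entire
in $(z',z)$ and locally bounded, uniformly in $t$. It converges on the set
$z'=z^*$, which determines an entire function. By Vitali's theorem it converges
everywhere, and the limit vanishes if it vanishes on that set. Polarization in
$\psi$ and the totality of the coherent vectors show that $O_t$ converges
weakly. Being bounded, it converges in every density matrix. This completes the
proof.

\section{Detailed balance and level populations}

The response function satisfies $R(-\omega)=\e^{\beta\omega}R(\omega)$. Yet
by~(\ref{B2}), a detector coupled to the massless field can approach a Gibbs
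state of $H_D$ at finite positive temperature only if $[H_D,m]=0$, that is, if
it makes no transitions between different energies. When $m$ has simple
spectrum, Eqs.~(\ref{B1}) and~(\ref{B2}) give $\rho(t)\to\sum_\mu n_\mu Q_\mu$.

For the standard detector, $H_D=\frac12\Delta E\,\sigma_z$ with $\Delta E>0$
and $m=\sigma_x$. The populations $N_\pm$ of its upper and lower energy level
then obey
\be
 \lim_{t\to\infty}N_+(t)=\lim_{t\to\infty}N_-(t)=\frac12\,,
\label{half}
\ee
for every gap, every nonzero coupling and every initial state. These are the
populations found when the interaction is switched off suddenly. They are not
thermal with respect to the instantaneous Hamiltonian $h(X_t)$ either, since
by~(\ref{B3}) its upper level becomes empty.

Weak coupling does not provide a long thermal period before~(\ref{half}) sets
in. The diagonal part of $\sigma_z$ is
$F_\pm=\pm(1+4x^2/\Delta E^2)^{-1/2}$. Suppose the process~(\ref{gen}) with
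$\kappa=0$ starts at $x=0$ with Gibbs populations. The jump terms then cancel
initially, and the diffusion term gives
\be
 \frac{d}{d\tau}(N_--N_+)\Big|_{\tau=0}=-\frac{4D}{\Delta E^2}\,(N_--N_+)\,.
\ee
For $\Delta E\ll1$, this rate is asymptotically equal to the first order
relaxation rate $R(\Delta E)+R(-\Delta E)$.

What detailed balance does imply, together with $\gamma=\beta D$, is that
${\cal L}$ is reversible with respect to the weight
\be
 \pi_j(x)=\exp\Big(-\beta E_j(x)-\frac{\kappa x^2}{2D}\Big)\,.
\ee
For $\kappa=0$ this weight cannot be normalized, because the lowest $E_j(x)$ is
concave. For $\kappa>0$ it can. Assume then that only multiples of the identity
commute with both $H_D$ and $m$. The Dirichlet form of ${\cal L}$ is
\[
 \sum_j\int dx\,\pi_j\Big[D|F_j'|^2
   +\frac12\sum_{k\neq j}|m_{jk}|^2R(\omega_{kj})|F_k-F_j|^2\Big]\,.
\]
By~(\ref{pert}), it vanishes only if $F$ is a constant matrix commuting with
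every $h(x)$, hence a multiple of the identity. By the spectral theorem, and
since the semigroup is a contraction in $L^1(\pi)$, every initial density
converges to the normalized $\pi$. Taking first $\lambda\to0$ and then
$\tau\to\infty$, the averaged density matrix of section~\ref{weak} therefore
tends to
\be
 \rho_\kappa\propto\int dx\,\e^{-\kappa x^2/(2D)}\,\e^{-\beta(H_D+xm)}\,.
\label{rhokappa}
\ee
This has the form of a Gibbs state of mean force~\cite{CA}. In four dimensions,
with $x=\lambda\Phi$ and $H$ restored, the Gaussian factor is the
Starobinsky-Yokoyama distribution $\exp[-4\pi^2M^2\Phi^2/(3H^4)]$~\cite{SY}.

For the two-level detector, with $E(x)=(\Delta E^2/4+x^2)^{1/2}$, we obtain
\be
 N_--N_+=\frac{\int dx\,\e^{-\kappa x^2/(2D)}\,
               \frac{\Delta E}{2E(x)}\sinh\beta E(x)}
              {\int dx\,\e^{-\kappa x^2/(2D)}\cosh\beta E(x)}\,.
\label{cross}
\ee
This is an average of $(\Delta E/2E)\tanh\beta E$, a strictly decreasing
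function of $x^2$. The derivative of~(\ref{cross}) with respect to $\kappa$ is
$-1/(2D)$ times the covariance of that function with $x^2$, and hence positive.
The population difference thus rises strictly, from zero at $\kappa\to0$ to the
thermal value $\tanh(\beta\Delta E/2)$ at $\kappa\to\infty$. At every finite
$\kappa$ the detector indicates a temperature above $T_H$.

\section{Discussion}

We have shown that the thermal populations inferred from the first order
response are not reached for the massless minimally coupled scalar, at any
coupling. For light scalars they are recovered as $\kappa=s/\lambda^2\to\infty$.
In four dimensions $\kappa\simeq M^2/(3\lambda^2H^2)$, so the crossover takes
place at masses proportional to $\lambda H$. In the first order response of
Ref.~\cite{GP}, the large variance of the field appears only in terms
proportional to $Ht\,\delta(\Delta E)$ or $\delta(\Delta E)/s$. These cause no
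transitions at that order. Over the relaxation time, however, the same
fluctuations change both the energies and the eigenstates between which the
transitions occur.

The results are proved for a regulated detector with finitely many levels. The
constants $D$ and $\gamma$ and the populations~(\ref{half}) and~(\ref{cross})
do not depend on the regulator $p$. The weights $n_\mu$ may depend on it and on
the initial state. We have not computed them, nor decided when a zero
eigenvalue of $m$ retains any weight. Equation~(\ref{rhokappa}) is established
in the stated order of limits, whereas~(\ref{B1})--(\ref{B3}) hold at fixed
coupling.

According to~(\ref{B3}), the detector eventually loses energy at the constant
rate $\gamma\lambda^2\mu^2$, which is $\lambda^2\mu^2H^2/(4\pi)$ in four
dimensions. This is the mass loss of a classical scalar charge
$\lambda\mu$~\cite{BHP}. A physical detector is described by the model only
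while the loss is small compared with its rest mass. At weak coupling, the
departure from the Gibbs state occurs at values of $\lambda^2t$ which do not
involve that mass, so for a sufficiently heavy detector it lies within the
range of validity of the model.

\end{document}
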